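\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newcommand{\DD}{\frac{d}{2}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Scalar one-loop $n$-point integrals in space-time dimension $d$\\ with the minimal number of integrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The scalar one-loop $n$-point Feynman integral is represented, as a meromorphic function of the space-time dimension $d$, by $\lfloor n/2\rfloor$ integrations over algebraic functions and a single power. The representation holds for every $n$, for all real momenta and for real or complex masses, including vanishing Gram and Cayley determinants. No boundary terms or anomalous contributions have to be added. For generic kinematics and every non-integer $d$ it is proved that fewer integrations do not suffice, even if arbitrary algebraic combinations of Euler integrals are admitted. In particular, the pentagon needs exactly two integrations, as does the box. The box cannot be expressed by the functions ${}_2F_1$, $F_1$ and $F_D$, and the hexagon cannot be expressed by these together with $F_S$.
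\end{abstract}

\section{Introduction}

One-loop Feynman integrals enter higher-order calculations at shifted dimensions and at higher orders in the regulator $\epsilon=(4-d)/2$. It is therefore useful to know them exactly in $d$. Two questions arise: (i) how many integrations are needed for an $n$-point function; (ii) whether one formula can cover all kinematic regions.

The expansions through the finite term, for $n\le4$, go back to 't~Hooft and Veltman \cite{tHV}. Fleischer, Jegerlehner and Tarasov \cite{FJT} solved the dimensional recurrences of these integrals in terms of the Gauss function ${}_2F_1$, the Appell function $F_1$ and the Lauricella--Saran function $F_S$, plus boundary terms which depend on the kinematic region. Bl\"umlein, Phan and Riemann \cite{BPR} derived a Mellin--Barnes recursion with one integration per propagator and obtained from it the vertex with a general boundary term. The box followed in \cite{PR}, and special kinematics in \cite{Phan}. For arbitrary $n$, the geometrical splitting of Davydychev and Delbourgo \cite{DD} and the functional reduction of Tarasov \cite{Tar} lead to $(n-1)$-fold integrals or series.

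More recently, Duhr and Mork \cite{DM} worked with an integral, over an auxiliary mass, of the polylogarithms of weight $\lceil n/2\rceil$ that appear at integer dimension. Mork \cite{Mork} showed that all Laurent coefficients in $\epsilon$ are multiple polylogarithms. The smallest number of integrations known to us for general $n$ and $d$ is that of Alsadah, Bargie{\l}a and Marciow \cite{ABM}, who give a $\lceil n/2\rceil$-fold dispersion integral over the maximal cut. It is valid in the non-anomalous region. Elsewhere further contributions are needed, which they study for the vertex. We know of no lower bound on the number of integrations, and of no proof that the step from $F_1$ to $F_S$ at the box is unavoidable.

In this article both questions are answered. We derive a master formula in which only every second propagator costs an integration. Its solution, Eq.~\eqref{main}, has $\lfloor n/2\rfloor$ integrations and holds for all physical kinematics. Compared with \cite{ABM}, this removes the restriction on the region for all $n$ and saves one integration for every odd $n\ge5$; for $n=3$ a one-fold integral was already known. We then prove in Theorem~\ref{thm} that $\lfloor n/2\rfloor$ cannot be lowered for any $n$.

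\section{Definitions}

We study
\begin{equation}
J_n=\int\frac{d^dk}{i\pi^{d/2}}\,\frac{1}{D_1\cdots D_n},\qquad D_i=(k+q_i)^2-m_i^2 ,
\end{equation}
with real momenta $q_i$. The causal prescription is included in the masses, so that $\mathrm{Im}\,m_i^2<0$. By ``real masses'' we mean $\mathrm{Im}\,m_i^2=-\varepsilon$ for all $i$. The Cayley matrix is $Y_{ij}=m_i^2+m_j^2-(q_i-q_j)^2$.

For a non-empty set $S\subset[n]=\{1,\dots,n\}$ of $s=|S|$ propagators, let $Y_S$ be the corresponding submatrix, and put
\begin{equation}
I_S[\varphi]=\int_0^1\prod_{i\in S}dx_i\;\delta\Big(1-\sum_{i\in S}x_i\Big)\,\varphi\big(F_S(x)\big),
\qquad F_S(x)=\tfrac12\,x^TY_S\,x .
\end{equation}
On the integration domain $\mathrm{Im}\,F_S=\sum_i x_i\,\mathrm{Im}\,m_i^2<0$. Thus $I_S[\varphi]$ is defined for every function $\varphi(z)$ holomorphic in the lower half-plane $\Omega$. For one propagator, $I_{\{i\}}[\varphi]=\varphi(m_i^2)$. The Feynman parameter representation reads
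\begin{equation}\label{feyn}
J_n=(-1)^n\,\Gamma\Big(n-\DD\Big)\,I_{[n]}\big[z^{\DD-n}\big].
\end{equation}
Powers are taken on the principal branch.

To each $S$ we attach a vector $y^S=(y^S_k)_{k\in S}$ and a value $R_S$, of one of two types. With $\one=(1,\dots,1)^T$,
\begin{align}
&\text{finite type:} & Y_S\,y^S&=2R_S\,\one, & \textstyle\sum_k y_k^S&=1, & &R_S\in\mathbb C; \label{fin}\\
&\text{infinite type:} & Y_S\,y^S&=-\one, & \textstyle\sum_k y_k^S&=0, & &R_S=\infty. \label{inf}
\end{align}
One of the two systems is always solvable. If $\ker Y_S$ contains a vector with non-zero sum of components, a multiple of it solves \eqref{fin} with $R_S=0$. Otherwise $\one$ is orthogonal to the kernel of the symmetric matrix $Y_S$, so $Y_Sw=\one$ has a solution. A multiple of $w$ then solves \eqref{fin} if $\sum w_k\ne0$, and \eqref{inf} if $\sum w_k=0$. If there are several solutions, any one may be used. Such linear systems are familiar from the reduction of integrals with exceptional kinematics \cite{DN}.

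If the Gram determinant $G_S$ does not vanish, $y^S$ is the stationary point of $F_S$ on the hyperplane $\sum x_i=1$. Then $R_S=F_S(y^S)$ is the ratio $-\lambda_S/G_S$ of Cayley and Gram determinants used in \cite{BPR,PR}, and $y_k^S=\partial R_S/\partial m_k^2$. In particular $R_{\{i\}}=m_i^2$. For real masses we solve the systems at $\varepsilon=0$. The same real $y^S$ then serves for all $\varepsilon$, and every finite $R_S$ has the form $r_S-i\varepsilon$ with real $r_S$.

Finally, $g[z_0,\dots,z_p]$ denotes the divided difference of a function $g$. For distinct points it is
\begin{equation}
g[z_0,\dots,z_p]=\sum_{j=0}^p\frac{g(z_j)}{\prod_{l\neq j}(z_j-z_l)} ,
\end{equation}
and it extends holomorphically to coinciding points.

\section{The master formula}

Let $s\ge2$. Consider the vector field $V=x-y^S$ for the finite type, and $V=-y^S$ for the infinite type. It is tangent to the hyperplane $\sum x_i=1$. There we have
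\begin{equation*}
V\cdot\nabla F_S=2(F_S-R_S),\quad \mathrm{div}\,V=s-1
\qquad\text{or}\qquad
V\cdot\nabla F_S=1,\quad \mathrm{div}\,V=0,
\end{equation*}
respectively. On the face $x_k=0$ of the simplex, $V_k=-y_k^S$. Gauss' theorem for the field $\varphi(F_S)V$ gives
\begin{equation}\label{gauss}
\sum_{k\in S}y_k^S\,I_{S\setminus k}[\varphi]=
\begin{cases}
I_S\big[\,2(z-R_S)\varphi'+(s-1)\varphi\,\big], & R_S\ne\infty,\\[1mm]
I_S[\varphi'], & R_S=\infty .
\end{cases}
\end{equation}
For $\varphi$ a power, this is the identity behind the dimensional recurrences and behind the master formula of \cite{BPR}; see also \cite{BDK,Tka}.

To use \eqref{gauss} as a recursion, one has to solve a first-order differential equation for $\varphi$, which costs one integration per step. Half of these can be avoided if the integrand is kept in the form of a derivative of order
\begin{equation}
p_s=\Big\lfloor\frac{s-1}{2}\Big\rfloor .
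\end{equation}
Indeed, for $\varphi=h^{(i-1)}$ the Leibniz rule gives
\begin{equation}\label{leib}
2(z-R)\varphi'+(s-1)\varphi=
\begin{cases}
\partial_z^{\,i-1}\big[\,2(z-R)h'+h\,\big], & s=2i,\\[1mm]
\partial_z^{\,i}\big[\,2(z-R)h\,\big], & s=2i+1 .
\end{cases}
\end{equation}
For odd $s$ the differential equation has become an algebraic one.

Accordingly we define operators $T_S$. Put $c_S=R_S$ if $R_S\in\Omega$, and let $c_S$ be any point of $\Omega$ otherwise. For $R_S\neq\infty$ set
\begin{equation}\label{Tfin}
T_S\,g(z)=
\begin{cases}
\displaystyle\frac{1}{2(z-R_S)}\int_{c_S}^z dw\;g(w)\,\Big(\frac{z-R_S}{w-R_S}\Big)^{1/2}, & s\text{ even},\\[4mm]
\displaystyle\frac{g(z)-g(c_S)}{2(z-R_S)}, & s\text{ odd},
\end{cases}
\end{equation}
and for $R_S=\infty$ set
\begin{equation}\label{Tinf}
T_S\,g(z)=\int_{c_S}^z dw\;g(w)\quad(s\text{ even}),\qquad\qquad T_S\,g=g\quad(s\text{ odd}).
\end{equation}
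The integrals run along straight lines.

Each $T_S$ maps functions holomorphic in $\Omega$ to such functions. If $R_S$ is finite and outside $\Omega$, then $z-R_S$ and $w-R_S$ lie in one open half-plane bounded by the real axis, so the square root never meets its cut. If $R_S\in\Omega$, the odd operator has a removable singularity. The even one becomes, with $w=R_S+v^2(z-R_S)$,
\begin{equation}\label{Tv}
T_S\,g(z)=\int_0^1dv\;g\big(R_S+v^2(z-R_S)\big).
\end{equation}

For finite $R_S$, the function $h=T_Sg$ satisfies $2(z-R_S)h'+h=g$ if $s$ is even, and $2(z-R_S)h=g-g(c_S)$ if $s$ is odd. In the odd case $s=2i+1$ with $i\ge1$, so the constant drops out of \eqref{leib}. In both cases $p_{s-1}=i-1$, and the right-hand side of \eqref{leib} equals $g^{(p_s)}$. For $R_S=\infty$, the function $\varphi=h^{(p_{s-1})}$ satisfies $\varphi'=g^{(p_s)}$ directly by \eqref{Tinf}. Inserting this into \eqref{gauss}, we obtain the master formula
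\begin{equation}\label{master}
I_S\big[g^{(p_s)}\big]=\sum_{k\in S}y_k^S\;I_{S\setminus k}\big[(T_S\,g)^{(p_{s-1})}\big].
\end{equation}
It holds for every $g$ holomorphic in $\Omega$, without any condition on the determinants. The pattern of one integration per two propagators resembles Schl\"afli's formula for the volumes that occur at $d=n$ \cite{DD,DM}. Here $d$ is unrestricted.

\section{The $n$-point function}

Put $\mu=\lfloor n/2\rfloor$ and $p=p_n=n-1-\mu$. Then
\begin{equation*}
\Gamma\Big(n-\DD\Big)z^{\DD-n}=(-1)^p\,\Gamma\Big(\mu+1-\DD\Big)\,\partial_z^{\,p}\,z^{\DD-\mu-1},
\end{equation*}
so that \eqref{master} applies to \eqref{feyn}. We apply it $n-1$ times. The result is a sum over the $n!$ chains $S_1\subset S_2\subset\dots\subset S_n=[n]$ with $|S_j|=j$. For a given chain write $R_j=R_{S_j}$ and $T_j=T_{S_j}$, and let
\begin{equation}
W=\prod_{j=2}^n y^{S_j}_{k_j},\qquad \{k_j\}=S_j\setminus S_{j-1}.
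\end{equation}
We arrive at
\begin{equation}\label{main}
\boxed{\;J_n=(-1)^{\mu+1}\,\Gamma\Big(\mu+1-\DD\Big)\sum_{\text{chains}}W\,\big(T_2T_3\cdots T_n\,g\big)(R_1),\qquad g(z)=z^{\DD-\mu-1}.\;}
\end{equation}
Only the $\mu$ operators with an even index contain an integration. The representation is valid for all real momenta, all masses with $\mathrm{Im}\,m_i^2<0$, and all complex $d$. The sum is an entire function of $d$. It equals $I_{[n]}[g^{(p)}]$ and therefore vanishes when $g$ is a polynomial of degree less than $p$. Hence only the ultraviolet poles at $d=2n,2n+2,\dots$ remain. The chains are those of \cite{DD,Tar}, where each of them carries $n-1$ integrations.

The formula becomes fully explicit when all $R_S$ lie in $\Omega$. This covers real masses and any real momenta with non-vanishing Gram determinants. Let
\begin{equation}
L_i(z)=R_{2i}+v_i^2(z-R_{2i}),\qquad z_j=L_\mu\circ\dots\circ L_{j+1}(R_{2j+1}),\quad j=0,\dots,p,
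\end{equation}
where $z_\mu=R_n$ for odd $n$. By \eqref{Tv}, the operator $T_{2i}$ substitutes $L_i(z)$ for $z$ and integrates over $v_i$. The operator $T_{2j+1}$ thus acts on a divided difference of $g$ whose last argument is $L_\mu\circ\dots\circ L_{j+1}(z)$. This argument is affine in $z$, with slope $\prod_{i>j}v_i^2$. So $T_{2j+1}$ adds the node $z_j$ and the factor $\frac12\prod_{i>j}v_i^2$. The evaluation at $z=R_1$ supplies $z_0$, and we get
\begin{equation}\label{cube}
J_n=\frac{(-1)^{\mu+1}}{2^{p}}\,\Gamma\Big(\mu+1-\DD\Big)\sum_{\text{chains}}W\int_0^1\prod_{i=1}^{\mu}dv_i\,v_i^{2i-2}\;\,g[z_0,\dots,z_p].
\end{equation}
All nodes are convex combinations of the $R_j$. They stay in $\Omega$, and no case distinction arises at normal or anomalous thresholds.

For real masses, the limit $\varepsilon\to0$ may be taken under the integrals if $\mathrm{Re}\,d>2n$. The reason is that $p!\,g[z_0,\dots,z_p]$ is an average of $g^{(p)}\propto z^{d/2-n}$ over the convex hull of the nodes (the Hermite--Genocchi formula). This includes massless lines and $r_S=0$. Other values of $d$ are then reached by the usual analytic continuation.

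Two checks can be made by hand. At $d=2n$ and $d=2n+2$ the function $g$ is a monomial. Using $\sum W=1$ and $2^p\,p!\,(2\mu-1)!!=(n-1)!$, the residues of \eqref{cube} give
\begin{equation*}
I_{[n]}[1]=\frac1{(n-1)!},\qquad I_{[n]}[z]=\frac{2}{(n+1)!}\sum_{\text{chains}}W\sum_{j=1}^n j\,R_j .
\end{equation*}
The first is the volume of the simplex. For $F=\sum x_i^2$ one has $R_j=1/j$, and the second yields the correct value $2n/(n+1)!$.

\section{Vertex, box and pentagon}

In this section all $R_S$ lie in $\Omega$, and $z(v)=R_2+v^2(R_1-R_2)$. For the vertex, \eqref{cube} reads
\begin{equation}\label{vertex}
J_3=\frac12\,\Gamma\Big(2-\DD\Big)\sum_{\text{chains}}W\int_0^1dv\,\frac{z(v)^{\DD-2}-R_3^{\DD-2}}{z(v)-R_3}.
\end{equation}
If $R_3$ is not on the segment $[R_1,R_2]$, the two terms may be integrated separately. With $u=(R_2-R_1)/(R_2-R_3)$, the integral is
\begin{equation}
\frac{1}{R_2-R_3}\left[R_2^{\DD-2}F_1\Big(\frac12;2-\DD,1;\frac32;1-\frac{R_1}{R_2},u\Big)-R_3^{\DD-2}\,{}_2F_1\Big(\frac12,1;\frac32;u\Big)\right].
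\end{equation}
This agrees with Eq.~(5.26) of \cite{Tar}. The term proportional to $R_3^{d/2-2}$ plays the role of the boundary term of \cite{FJT,BPR}. In \eqref{vertex} it is fixed by the cancellation of the pole at $z=R_3$.

The box and the pentagon both have $\mu=2$. With $g=z^{d/2-3}$ and
\begin{equation*}
z_0=R_4+v_2^2\big(z(v_1)-R_4\big),\qquad z_1=R_4+v_2^2(R_3-R_4),
\end{equation*}
they are
\begin{align}
J_4&=-\frac12\,\Gamma\Big(3-\DD\Big)\sum_{\text{chains}}W\int_0^1dv_1\,dv_2\;v_2^2\;g[z_0,z_1],\label{box}\\
J_5&=-\frac14\,\Gamma\Big(3-\DD\Big)\sum_{\text{chains}}W\int_0^1dv_1\,dv_2\;v_2^2\;g[z_0,z_1,R_5].\label{pent}
\end{align}
The general pentagon thus arises from the box formula by adding one node.

One more integration can be done at the price of logarithms. Take real masses, with distinct $r_1,\dots,r_4$. For real $\zeta$, let $\kappa(\zeta,w)=\frac12[(\zeta-r_4)(w-r_4)]^{-1/2}$ if $w$ lies between $r_4$ and $\zeta$, and $\kappa=0$ otherwise. Then $\int_0^1dv\,h(r_4+v^2(\zeta-r_4))=\int dw\,\kappa(\zeta,w)h(w)$. Define
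\begin{equation}\label{rho}
\rho(w)=\int_0^1dv\;\frac{\kappa(\zeta(v),w)-\kappa(r_3,w)}{\zeta(v)-r_3},\qquad \zeta(v)=r_2+v^2(r_1-r_2).
\end{equation}
The integrand is piecewise rational in $v$ and the square root of one quadratic polynomial. So $\rho$ is a piecewise elementary function, independent of $d$. Since $z_0-z_1=v_2^2(\zeta(v_1)-r_3)$, the double integrals in \eqref{box} and \eqref{pent} equal
\begin{equation}\label{onefold}
\int dw\,\rho(w)\,g(w-i\varepsilon)\qquad\text{and}\qquad\int dw\,\rho(w)\,g[w-i\varepsilon,R_5].
\end{equation}
The exchange of integrations is allowed because $\int dw\,|\kappa(\zeta,w)-\kappa(r_3,w)|=O(|\zeta-r_3|)$.

For four-dimensional external momenta nothing more is needed at higher $n$. Every $S$ with $s\ge6$ then admits a vector $w\ne0$ with $\sum w_j=0$ and $\sum w_jq_j=0$. One finds $Y_Sw=\sum_jw_j(m_j^2-q_j^2)\,\one$, so $S$ is of infinite type for generic masses. The operators \eqref{Tinf} only integrate powers, and two non-trivial integrations remain. This is the familiar reduction to pentagons.

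\section{The minimal number of integrations}

\subsection{The lower bound}

We now admit representations of a much more general form than \eqref{main}. It suffices to study them along one line in the space of kinematics. As in \cite{DM}, we shift all masses, $m_i^2\to m_i^2+t$. Then $F_S\to F_S+t$ and $R_S\to R_S+t$, while the $y^S$ do not change.

We call the kinematics \emph{generic} if all Gram determinants are non-zero, the $R_S$ are pairwise distinct, and $y_j^{[j]}\ne0$ for $j=2,\dots,n$. These conditions exclude a proper algebraic subset of the symmetric matrices $Y$. Indeed, they hold for $F=\sum_i2^{-i}x_i^2$, where $1/R_S=\sum_{i\in S}2^i$ and $y_k^S=2^kR_S$. A representation valid on an open set of kinematics can therefore be restricted to a generic line.

An \emph{Euler integral of dimension $K$} is a function
\begin{equation}\label{euler}
E(t)=\int_{\sigma(t)}\prod_jP_j(u,t)^{\alpha_j}\,du_1\cdots du_K ,
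\end{equation}
where the $P_j$ are algebraic functions, the $\alpha_j$ are arbitrary complex constants, and $\sigma(t)$ is a twisted cycle in the usual sense \cite{AK}. Explicitly, we use resolution of singularities and replace the $t$-line by a Zariski open subset $B$ of a finite cover. The integrand then lives on a smooth projective family $\pi:X\to B$ of relative dimension $K$. It is holomorphic, with scalar monodromy, outside a divisor with smooth components and relative normal crossings. The components are divided into two groups $A$ and $A'$, the integrand being integrable along $A$. The semi-algebraic chain $\sigma(t)$ moves continuously with $t$, avoids $A'$, and has its boundary on $A$. Simplices, cubes and Pochhammer contours are all included.

\begin{theorem}\label{thm}
Let $n\ge2$ and $d\in\mathbb C\setminus\mathbb Z$, and let the kinematics be generic. Suppose that $J_n(t)$ is algebraic over the field generated by the algebraic functions of $t$, by finitely many Euler integrals of dimension at most $K$, and by their derivatives. Then
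\begin{equation*}
K\ge\lfloor n/2\rfloor .
\end{equation*}
If $d\notin\mathbb Q$, the same holds when multiple polylogarithms of any weight, with algebraic arguments, are added to the generators.
\end{theorem}

The bound is attained by \eqref{main}, with $g=(z+t)^{d/2-\mu-1}$. To see this, deform the paths so that they meet the points $R_S$ at most at their ends. Separate the two terms of each difference quotient, and split each inner integral at the lower limit of the integral enclosing it. Every term is then a constant times an iterated integral of length at most $\mu$ along one path. Its integrand is algebraic apart from one factor $g$, and has at most inverse square roots at the initial point. This is an Euler integral over a simplex of dimension at most $\mu$.

The proof of Theorem~\ref{thm} compares monodromy groups, in the spirit of topological Galois theory \cite{Kho}. We write $U(\cG)$ for the unipotent radical of a complex linear algebraic group $\cG$, and use the following standard facts \cite{Borel}:
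\begin{itemize}
\item $U(\cG)$ has no non-trivial finite subgroup, and it acts trivially in semisimple representations.
\item A surjection $\cG\to\cG'$ maps $U(\cG)$ onto $U(\cG')$.
\item If $\cG$ consists of triangular matrices, $U(\cG)$ contains all its unipotent elements.
\end{itemize}

\subsection{Monodromy of Euler integrals}\label{s:euler}

Let $\cG_E$ be the Zariski closure of the monodromy group of finitely many Euler integrals of dimension at most $K$, over a common base $B$. We show that
\begin{equation}\label{class}
\text{every nested commutator of $2K+1$ elements of $U(\cG_E)$ is trivial.}
\end{equation}
The argument is modelled on Deligne's weight filtration \cite{Del}. For complex exponents we need the decomposition theorem of Mochizuki \cite{Moc}, in the form given in \cite[Theorem 2.1.1]{dC}. It states that, under a projective morphism of smooth quasi-projective complex varieties, the direct image of a semisimple perverse sheaf with complex coefficients is a direct sum of shifted semisimple perverse sheaves.

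Consider one integral \eqref{euler}. The twisted cycles form a local system $H$ on $B$, and integration is a single-valued family of linear forms on $H$. The span of the branches of $E$ is therefore a quotient of a subrepresentation of $H$. The dual of $H$ is $R^K\pi_*\mathcal F$. Here $\mathcal F$ is obtained from a local system of rank one, defined by the integrand, through extension by zero across $A$ and the full direct image across $A'$.

Locally, the perverse sheaf $\mathcal F[K+1]$ is an external product of one-variable extensions, one for each component of the divisor through the point, and of a constant sheaf. For a single component there are two cases.
\begin{itemize}
\item If the monodromy around it is not $1$, both extensions equal the intermediate extension. We assign degree $0$.
\item If the monodromy is $1$, there is a canonical filtration with two steps. One step is the intermediate extension, to which we assign degree $0$. The other is supported on the component. It is a subobject for $A$ and a quotient for $A'$, and we assign degree $-1$ and $+1$, respectively.
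\end{itemize}
Being canonical, the local product filtrations glue to a filtration of $\mathcal F[K+1]$. At most $K$ components meet in a point, so its degrees lie between $-K$ and $K$. Each graded piece is a direct sum of intermediate extensions of local systems of rank one on intersections of components. It is thus semisimple.

By the decomposition theorem, after shrinking $B$, the higher direct images of the graded pieces are semisimple local systems. The long exact sequences then give $R^K\pi_*\mathcal F$ a filtration with at most $2K+1$ quotients. Each is a subquotient of one of these local systems, and so is semisimple.

Such a filtration passes to duals, direct sums and subquotients. It therefore exists on the space spanned by all branches, on which $\cG_E$ acts faithfully. For $u\in U(\cG_E)$, the map $u-1$ lowers the filtration by one step. For a nested commutator $u$ of $r$ such elements, it lowers it by $r$ steps. This proves \eqref{class}.

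\subsection{Monodromy of $J_n$}\label{s:J}

Put $a=d/2-n$ and $f_S(t)=I_S[(z+t)^a]$. Then $J_n(t)$ is a non-zero constant times $f_{[n]}$. Eq.~\eqref{gauss} with $\varphi=(z+t)^a$ gives the Fuchsian system
\begin{equation}\label{ode}
(t+R_S)\,f_S'=a_Sf_S-\frac12\sum_{k\in S}y_k^Sf_{S\setminus k},\qquad a_S=a+\frac{s-1}{2},
\end{equation}
where $f_\emptyset=0$. Since $d\notin\mathbb Z$, no $a_S$ is an integer, and $\xi_S=e^{2\pi ia_S}\neq1$. If the sets $S$ are ordered by size, the system is triangular, and so is its monodromy.

Choose simple, non-crossing paths from a base point to the points $-R_S$. Let $M_S$ be the corresponding monodromies on the space of solutions. The residue matrix at $-R_S$ has only one non-zero row, with diagonal entry $a_S\notin\mathbb Z$. Hence
\begin{equation}
M_S=1+(\xi_S-1)\,\psi_S\,\ell_S,\qquad \ell_S(\psi_S)=1 .
\end{equation}
Here $\ell_S$ is a linear form, and $\psi_S$ is the solution which is $(t+R_S)^{a_S}$ times a function holomorphic at $-R_S$. We need three properties.

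\medskip
\noindent(a) \emph{The component $Q$ of $\psi_S$ vanishes unless $Q\supseteq S$. The component $S$ may be normalised to $(t+R_S)^{a_S}$.}

The components $Q\not\supseteq S$ obey a closed subsystem which is regular at $-R_S$. They are thus invariant under $M_S$, which multiplies them by $\xi_S\ne1$; so they vanish. The component $S$ then solves the homogeneous equation. It is not zero, because the leading coefficient of $\psi_S$ spans the image of the residue matrix.

\medskip
\noindent(b) \emph{For a solution $\psi$, one has $\ell_S(\psi)=0$ if and only if its component $S$ is invariant under $M_S$.}

This is the component $S$ of the relation $(M_S-1)\psi=(\xi_S-1)\ell_S(\psi)\psi_S$.

\medskip
\noindent(c) \emph{If $S=Q\cup\{k\}$ with $k\notin Q\ne\emptyset$ and $y_k^S\ne0$, then $\ell_S(\psi_Q)\neq0$.}

Write the component $S$ of $\psi_Q$ as $(t+R_Q)^{a_Q}\,\chi(t)$. By (a) and \eqref{ode},
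\begin{equation}\label{chi}
(t+R_S)\Big(\chi'+\frac{a_Q\,\chi}{t+R_Q}\Big)=a_S\,\chi-\frac12\,y_k^S .
\end{equation}
The only finite singular points of this equation are $-R_Q$ and $-R_S$, and $\chi$ is holomorphic at $-R_Q$. Suppose that $\ell_S(\psi_Q)=0$. Then $\psi_Q$ is holomorphic at $-R_S$, and so is $\chi$. Hence $\chi$ is entire. It has polynomial growth and is therefore a polynomial. It is not zero, since $y_k^S\ne0$. The absence of a pole in \eqref{chi} requires $\chi(-R_Q)=0$, so the degree $N$ of $\chi$ is at least one. The leading coefficients now give $N=a_S-a_Q=\frac12$, which is impossible.

\medskip
We use these properties on the chain $S_j=[j]$, and abbreviate the index $[j]$ by $j$. By (a)--(c),
\begin{equation}
\ell_i(\psi_j)=0\quad(i<j),\qquad \ell_j(\psi_j)=1,\qquad \ell_{j+1}(\psi_j)\neq0 .
\end{equation}
It follows that $M_{j+1}M_j-M_jM_{j+1}$ is a non-zero multiple of $\psi_{j+1}\ell_j$. Moreover $\ell_jM_{j+1}^{-1}=\ell_j$ and $\ell_jM_j^{-1}=\xi_j^{-1}\ell_j$. Therefore
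\begin{equation}\label{uj}
u_j=M_{j+1}M_jM_{j+1}^{-1}M_j^{-1}=1+\beta_j\,\psi_{j+1}\ell_j,\qquad \beta_j\ne0,\qquad j=1,\dots,n-1 .
\end{equation}
These elements are unipotent. For $j\ge2$, the commutator of $u_j$ with $1+\beta\,\psi_j\ell_1$ is $1+\beta_j\beta\,\psi_{j+1}\ell_1$. By induction,
\begin{equation}\label{nested}
[u_{n-1},[\dots,[u_2,u_1]\dots]]=1+\beta_1\cdots\beta_{n-1}\,\psi_n\,\ell_1 .
\end{equation}

We apply this to the Feynman solution $f=(f_S)$. Its component $f_{\{1\}}=(t+m_1^2)^a$ is branched, so $\ell_1(f)\ne0$ by (b). Thus \eqref{nested} changes $J_n$ by a non-zero multiple of the maximal cut $(t+R_{[n]})^{(d-n-1)/2}$.

Let $\cG_J$ be the Zariski closure of the monodromy on the span of the branches of $J_n$. This span is a subquotient of the space of solutions, so $\cG_J$ is triangular and the images of the $u_j$ lie in $U(\cG_J)$. We have shown that
\begin{equation}\label{long}
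\text{$U(\cG_J)$ contains a non-trivial nested commutator of $n-1$ elements.}
\end{equation}
Passing from the $t$-line to $B$ replaces $\cG_J$ by a subgroup of finite index. This changes neither the identity component $\cG_J^0$ nor $U(\cG_J)$.

\subsection{Proof of the bound}

Take as ground field the meromorphic functions on a sufficiently small $B$. The branches of all functions involved, together with their derivatives, generate a Picard--Vessiot extension. An element fixed by the monodromy lies in the ground field. By the Galois correspondence \cite{vdPS}, the Galois group $\cG$ is therefore the Zariski closure of the joint monodromy. It maps onto $\cG_E$ and onto $\cG_J$.

First let there be no polylogarithms. By hypothesis and analytic continuation, every branch of $J_n$ is algebraic over the field generated by the branches of the Euler integrals and their derivatives. The same then holds for the derivatives of $J_n$. So the kernel of $\cG\to\cG_E$ is finite, and $U(\cG)$ embeds in $U(\cG_E)$. Since $U(\cG)$ maps onto $U(\cG_J)$, property \eqref{class} holds for $U(\cG_J)$ as well. Comparison with \eqref{long} gives $n-1\le2K$, that is, $K\ge\lfloor n/2\rfloor$.

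Now let $d\notin\mathbb Q$ and admit polylogarithms. Their monodromy group $\cG_P$ over $B$ is unipotent, and $\cG\to\cG_E\times\cG_P$ has a finite kernel. Let $\mathcal C$ and $\mathcal C_J$ be the terms at which the lower central series of $\cG^0$ and $\cG_J^0$ stabilise. The group $\mathcal C$ is normal in $\cG$, maps trivially to $\cG_P$, and maps onto $\mathcal C_J$. Hence $U(\mathcal C)$ embeds in $U(\cG_E)$, and \eqref{class} holds for $U(\mathcal C_J)$.

It remains to show that $u_j\in\mathcal C_J$. The Zariski closure of the powers of $u_j$ is the group $\{1+\beta\,\psi_{j+1}\ell_j:\beta\in\mathbb C\}$, which lies in $\cG_J^0$. Some power $M_{j+1}^N$ with $N\ge1$ also lies in $\cG_J^0$. Taking the commutator with it multiplies $\beta$ by $\xi_{j+1}^N-1$, which is not zero because $d\notin\mathbb Q$. So this one-parameter group lies in every term of the lower central series. Thus $u_j\in U(\mathcal C_J)$, and \eqref{nested} again gives $n-1\le2K$. This completes the proof of Theorem~\ref{thm}.

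\subsection{Consequences}

The functions ${}_2F_1$ and $F_1$, and the Lauricella functions $F_D$ in any number of variables, are Euler integrals of dimension one. The functions $F_2$, $F_3$ and $F_S$ are Euler integrals of dimension two; for $F_S$ see Appendix~C of \cite{PR}. For parameters outside the range of convergence, partial integration reduces them to convergent integrals of the same dimension. For generic kinematics and every non-integer $d$, Eq.~\eqref{main} and Theorem~\ref{thm} therefore give:
\begin{center}
\begin{tabular}{|l|c|l|}\hline
Integral & Minimal number of integrations & Not expressible by\\ \hline
self-energy, vertex & $1$ & powers\\
box, pentagon & $2$ & ${}_2F_1$, $F_1$, $F_D$\\
hexagon, heptagon & $3$ & ${}_2F_1$, $F_1$, $F_D$, $F_2$, $F_3$, $F_S$\\
$n$-point function & $\lfloor n/2\rfloor$ & Euler integrals of lower dimension\\ \hline
\end{tabular}
\end{center}
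Here the last column refers to arbitrary parameters, algebraic arguments, and arbitrary algebraic combinations of the functions and their derivatives with respect to the arguments. In particular, the box formulae of \cite{FJT,PR} cannot be simplified to the functions that suffice for the vertex.

The bound concerns Euler integrals. It does not apply to Mellin--Barnes integrals, nor to \eqref{onefold}, where one integration is contained in the logarithms of $\rho$. It makes no statement about integer $d$ or about special kinematics. There, fewer integrations may suffice, as for the massless on-shell pentagon \cite{KT}.

\end{document}
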